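\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{Hyp}{Conjecture}
\newtheorem{note}{Remark}

\title{Character sums over a set with small doubling and an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}Annotation.\end{center}

{\it\small We obtain a power saving in the sum of $\chi(a+b)$ over $A\times B$
when $A\subset\F_p$ has bounded doubling, $B\subset\F_p$ is arbitrary, and
$|A|,|B|\ge p^{2/7+\delta}$. This removes the hypothesis on $A+B$ from a
theorem of Shkredov and Volostnov and lowers its exponent $12/31$. For
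arbitrary $B$ the previous exponent was $2/5$. If $A$ is an arithmetic
progression, or has doubling at most $K<4$, we reach the range
$|A||B|\ge p^{1/2+\delta}$, and so the Burgess exponent $1/4$.}

\section{Introduction}

Fix a prime $p$ and a nontrivial multiplicative character $\chi$ of $\F_p$,
with $\chi(0)=0$. For sets $A,B\subset\F_p$ and complex weights
$|\alpha_a|,|\beta_b|\le1$ put
$$
S(A,B)=\sum_{a\in A,\,b\in B}\alpha_a\beta_b\,\chi(a+b).
$$
Our estimates are uniform in $\chi$ and in the weights. In the conjecture and
the earlier theorems quoted here the weights are equal to $1$.

\begin{Hyp}[Paley graph]
For every $\delta>0$ there is $\tau>0$ such that
$|S(A,B)|\le p^{-\tau}|A||B|$ whenever $|A|,|B|>p^\delta$ and $p$ is large.
\end{Hyp}

Karatsuba \cite{Kar} proved this when one of the sets has more than
$p^{1/2+\delta}$ elements. Recently Cochrane \cite{Co} obtained the strict
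inequality $|S(A,B)|<|A||B|$ for $|A|,|B|\ge10p^{2/5}$, but a power saving
below the square root is known only for special sets. Chang \cite{Ch} found
such a saving when $|A+A|\le K|A|$, the set $B$ is arbitrary and
$|A|,|B|>p^{4/9+\delta}$. Shkredov and Volostnov \cite{SV} reached a smaller
exponent at the price of a second hypothesis.

\begin{Th}[Shkredov--Volostnov]\label{t:SV}
If $|A|,|B|>p^{12/31+\delta}$, $|A+A|<K|A|$, $|A+B|<L|B|$ and
$p>p(\delta,K,L)$, then
$$
|S(A,B)|\ll\sqrt{\frac{L\log2K}{\delta\log p}}\,|A||B|.
$$
\end{Th}

Volostnov \cite{V} then obtained a power saving with the exponent $1/3$ when
both sets have small doubling. Schoen and Shkredov \cite{SS} extended the range
of sizes and doubling constants in that setting. They also proved the following
theorem, which to our knowledge gives the best exponent so far for arbitrary
$B$, namely $2/5$.

\begin{Th}[Schoen--Shkredov]\label{t:SS}
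If $|A|>p^\delta$, $|A+A|<K|A|$, $|A|^2|B|^3>p^{2+\delta}$ and
$\log^5K\ll\delta^4\log p$, then
$$
|S(A,B)|\ll_\delta\exp\bigl(-c(\delta^4\log p/\log^2K)^{1/3}\bigr)|A||B|.
$$
\end{Th}

In our result, $d(K)\le(\log2K)^{1+o(1)}$ denotes the dimension in Freiman's
theorem (Theorem \ref{t:Freiman} below).

\begin{Th}[Main result]\label{t:main}
Let $0<\delta\le1$ and let $A,B\subset\F_p$ satisfy $|A|,|B|\ge p^\delta$,
$|A+A|\le K|A|$ and
\begin{equation}\label{f:range}
|A|^4|B|^3\ge p^{3/2+\delta}\min\{|A+B|,\sqrt p\}.
\end{equation}
Then, with $d=d(K)$ and an absolute constant $c>0$,
$$
|S(A,B)|\ll_\delta e^{O(d)}p^{-c\delta^2/d}\,|A||B|.
$$
\end{Th}

\begin{Cor}\label{c:main}
Let $|A+A|\le K|A|$. The estimate of Theorem \ref{t:main} holds in each of the
following cases:
\begin{enumerate}
\item[\rm(a)] $|A|,|B|\ge p^{2/7+\delta}$, with no other condition on $B$;
\item[\rm(b)] $|A|,|B|\ge p^{1/4+\delta}$ and $|A+B|\le p^{5\delta}|B|$.
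\end{enumerate}
\end{Cor}

Thus in Theorem \ref{t:SV} one can simultaneously delete the hypothesis on
$A+B$, replace $12/31$ by $2/7$, and save a power of $p$. Case (a) also covers
the ranges of Chang and of Volostnov. Condition \eqref{f:range} holds as soon
as $|A|^4|B|^3\ge p^{2+\delta}$, so the factor $|A|^2$ in Theorem \ref{t:SS}
becomes $|A|^4$. Moreover, our bound is nontrivial for
$\log K\le(\log p)^\gamma$ with any fixed $\gamma<1/2$.

The natural goal for arbitrary $B$ is the range $|A||B|\ge p^{1/2+\delta}$. Its
endpoints are Karatsuba's theorem, and a smaller exponent would improve on
Burgess's $1/4$ \cite{Bu} for general intervals. We attain this range when
$K<4$. For larger $K$ we do not; see Remark \ref{r:gap}.

\begin{Th}\label{t:AP}
Let $0<\delta\le1$, let $A\subset\F_p$ be an arithmetic progression, and let
$B\subset\F_p$ be any set. If $|A|,|B|\ge p^\delta$ and
$|A||B|\ge p^{1/2+\delta}$, then
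$$
|S(A,B)|\ll_\delta p^{-c\delta^2}|A||B|.
$$
The same holds for every set $A$ with $|A+A|\le K|A|$ and $K<4$, with an
implied constant depending on $\delta$ and $K$.
\end{Th}

For a weighted interval and an arbitrary set of the same size, the earlier
exponents were $1/3$ (Karatsuba) and $7/22$ (Chang). See Shkredov and
Shparlinski \cite{ShSh}, who reached $2/7$ when $B$ is a multiplicative
subgroup. For single unweighted sums, Alsetri and Shao \cite{AS} obtained $1/4$
for progressions of rank two.

The proofs run as follows. We replace $A$ by a progression $P$ and cut $B$ into
clusters, each lying in a translate of a slightly smaller progression. The
Cauchy--Schwarz inequality leads to sums of $\chi(a+b)\overline\chi(a+b')$ over
$a\in P$. As in \cite{Kar,FI,Ch,SV}, the Burgess shift turns these into a
complete sum in two variables. That step is wasteful when the clusters are
large. In this case we transfer the differences $h$ of one cluster to all of
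$B$, and shift $\chi(u)\overline\chi(u+h)$ by multiples of \emph{the same} $h$.
Only the single variable $u/h$ then remains. In both cases we must count
coincidences among fractions $u/h$. For intervals we do this with the divisor
bound. In general we use the Szemer\'edi--Trotter theorem over $\F_p$, recently
proved by Lewko \cite{Le} and by Miao and Xie \cite{MX}.

\section*{Definitions and notation}

We write $X+Y$ for the sumset and $\lambda X=\{\lambda x:x\in X\}$. A set and
its characteristic function are denoted by the same letter, and $\E$ denotes an
average. Implied constants are absolute unless a subscript says otherwise. Put
$e_p(x)=e^{2\pi ix/p}$, $\widehat f(\xi)=\sum_xf(x)e_p(-\xi x)$ and
$(f*g)(x)=\sum_yf(y)g(x-y)$.

For a set $C$ with $|C|\ge2$, a \emph{random difference of $C$} is $h=c-c'$,
where $(c,c')$ is a uniformly chosen ordered pair of distinct elements of $C$.
For $U\subset\F_p$ put
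$$
\M(U,C)=\E\,|hU\cap h'U|,
$$
where $h,h'$ are independent random differences of $C$.

A \emph{convex progression of dimension $d$} is a set $P_1=\phi(Q\cap\Z^d)$,
where $Q\subset\mathbb R^d$ is a compact convex body symmetric about the origin
and $\phi:\Z^d\to\F_p$ is a homomorphism. We put $P_t=\phi(tQ\cap\Z^d)$, so
that $P_t=-P_t$ and $P_s+P_t\subset P_{s+t}$. For $s,t>0$,
\begin{equation}\label{f:cover}
P_t\text{ is covered by at most }(1+2t/s)^d\text{ translates of }P_s.
\end{equation}
To see this, take a maximal subset of $tQ\cap\Z^d$ whose nonzero differences
lie outside $sQ$. The translates of $\frac s2Q$ centred at its points are
disjoint and lie in $(t+\frac s2)Q$, and it remains to compare volumes.

\begin{Th}[Freiman's theorem, convex form]\label{t:Freiman}
For every $K\ge1$ there is an integer $d=d(K)\ge1$ such that each
$A\subset\F_p$ with $|A+A|\le K|A|$ is covered by at most $e^d$ translates of a
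convex progression of dimension at most $d$ and size at most $e^d|A|$.
\end{Th}

Sanders \cite{Sa} gives $d(K)\ll(\log2K)^{3+o(1)}$, and Raghavan \cite{Ra}
gives $d(K)\ll_\gamma(\log2K)^{1+\gamma}$ for every $\gamma>0$. Their
statements allow a subgroup to be added to the progression. This changes
nothing here, since $\F_p$ is itself a progression of dimension one.

\begin{Th}[Green--Ruzsa, Green--Tao]\label{t:Bilu}
Let $K<4$ and $p>p(K)$. If $A\subset\F_p$, $|A|\le p^{3/4}$ and
$|A+A|\le K|A|$, then $A$ is covered by $O_K(1)$ arithmetic progressions of
length $|A|$.
\end{Th}

This combines two results. By \cite{GR}, if $|A|/p$ is small in terms of $K$,
then a dilate of $A$ lies in an interval shorter than $p/2$, and so lifts to a
set of integers with the same doubling. By \cite{GT}, for any $\gamma>0$ such a
set is covered by $O_{K,\gamma}(1)$ generalized arithmetic progressions of size
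at most $|A|$ and dimension at most $\lfloor\log_2K+\gamma\rfloor$.

We use Weil's bound in the form of \cite[Theorem 11.23]{IK}.

\begin{Th}[Weil]\label{t:Weil}
Let $f\in\F_p[x]$ have $s$ distinct roots in $\overline\F_p$, one of which has
multiplicity not divisible by the order of $\chi$. Then
$\bigl|\sum_{x\in\F_p}\chi(f(x))\bigr|\le(s-1)\sqrt p$.
\end{Th}

\section*{Some preliminary lemmas}

The incidence bound we need is \cite[Theorem 1]{Le}; see also \cite{MX}.

\begin{Th}[Lewko]\label{t:ST}
Any $m$ points and $n$ lines in $\F_p^2$ have at most
$3(mn)^{2/3}+m+n+mn/p$ incidences.
\end{Th}

For $X\subset\F_p$ and a line $\ell$ put $i_X(\ell)=|\ell\cap(X\times X)|$.

\begin{Lemma}\label{l:cubes}
For every $X\subset\F_p$ and every set $\mathcal L$ of lines,
$$
\sum_{\ell\in\mathcal L}i_X(\ell)^3\ll|X|^4\log p+|\mathcal L|\,(1+|X|^2/p)^3.
$$
\end{Lemma}

\begin{proof}
Put $t_0=2(1+|X|^2/p)$. The lines with $i_X<t_0$ give the second term. For
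$t_0\le t\le|X|$, let $n_t$ be the number of lines with $i_X\ge t$. Theorem
\ref{t:ST} gives $tn_t/2\le3|X|^{4/3}n_t^{2/3}+|X|^2$. Hence
$n_t\ll|X|^4t^{-3}+|X|^2t^{-1}\ll|X|^4t^{-3}$. Since $i_X\le|X|$ always, a
dyadic summation gives the first term.
\end{proof}

The next lemma uses an idea of Elekes and Ruzsa \cite{ER}: translating a line
through the origin produces many rich lines in the square of a sumset.

\begin{Lemma}\label{l:general}
Let $U,P,C\subset\F_p$ be nonempty, $2\le|C|\le|P|\le\sqrt p$, and $V=U+P$.
Then
$$
\M(U,C)\ll\frac{\log p}{|C|}
\left(\frac{|V|^{4/3}}{|P|^{1/3}}+\frac{|P||V|^2}{p}\right).
$$
\end{Lemma}

\begin{proof}
For $\lambda\ne0$ let $g(\lambda)=|U\cap\lambda U|$, and let $\omega(\lambda)$
be the probability that $h'/h=\lambda$. Then
$\M(U,C)=\sum_\lambda\omega(\lambda)g(\lambda)$.

Put $k=|C|$. The number $k^2(k-1)^2\omega(\lambda)$ equals
$\sum i_C(\ell)(i_C(\ell)-1)$, summed over the lines of slope $\lambda$. Over
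the same lines $\sum i_C(\ell)=k^2$. Apply the Cauchy--Schwarz inequality for
each $\lambda$ and add the results. Since at most $k^4$ lines have $i_C\ge2$,
Lemma \ref{l:cubes} gives
\begin{equation}\label{f:omega}
\sum_\lambda\omega(\lambda)^2\ll k^{-6}\sum_{\ell:\ i_C(\ell)\ge2}i_C(\ell)^3
\ll k^{-2}\log p.
\end{equation}

Note that $|P|^2\le p-1$. Let $\Lambda\subset\F_p^*$ consist of $|P|^2$
elements with the largest values of $g$, and put
$\Theta^2=\sum_{\lambda\in\Lambda}g(\lambda)^2$. Let $\mathcal L$ be the set of
lines that meet $P\times P$ and have slope in $\Lambda$, so that
$|\mathcal L|\le|P|^4\le|V|^4$. The line of slope $\lambda$ through
$(x,y)\in P\times P$ contains the $g(\lambda)$ points
$(x+u,y+\lambda u)\in V\times V$ with $u\in U\cap\lambda^{-1}U$. By H\"older's
inequality and Lemma \ref{l:cubes},
$$
|P|^2\Theta^2\le\sum_{\ell\in\mathcal L}i_P(\ell)\,i_V(\ell)^2
\ll|P|^{4/3}\left(|V|^4+\frac{|P|^4|V|^6}{p^3}\right)^{2/3}\log p.
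$$
Therefore
$$
\Theta\ll\left(\frac{|V|^{4/3}}{|P|^{1/3}}+\frac{|P||V|^2}p\right)\sqrt{\log p}.
$$
Outside $\Lambda$ we have $g\le\Theta/|P|\le\Theta/k$. On $\Lambda$ we use the
Cauchy--Schwarz inequality and \eqref{f:omega}. Together these give
$\M(U,C)\ll\Theta k^{-1}\sqrt{\log p}$.
\end{proof}

For intervals there is an essentially optimal bound. Its proof adapts a Fourier
argument of Shao \cite{Shao}; what matters for us is that $C$ may be very
sparse. Let $D_p=p^{o(1)}$ be the largest number of positive divisors of an
integer in $[1,p]$.

\begin{Lemma}\label{l:interval}
Let $1\le H<p/2$ be an integer and $P=\{-H,\dots,H\}\subset\F_p$. Let
$U,C\subset\F_p$ with $|C|\ge2$ and $C-C\subset P$, and put $V=U+P$. Then
$$
\M(U,C)\ll\frac{D_p|V|}{|C|}+\frac{|V|^2}p.
$$
\end{Lemma}

\begin{proof}
Put $T=\lfloor p/(2H)\rfloor\ge p/(4H)$ and
$\Phi(x)=\bigl|T^{-1}\sum_{j=0}^{T-1}e_p(jx)\bigr|^2$. Then
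$\sum_x\Phi(x)=p/T\le4H$. Also $\Phi\ge4/\pi^2$ on $P$, because $TH\le p/2$.
So the function $f=\frac2H\,V*\Phi$ satisfies
$$
U(x)\le f(x)\le8,\qquad\sum_xf(x)\le8|V|,
$$
and $\widehat f$ is supported on the residues of the integers $\zeta$ with
$|\zeta|<T$.

Let $\theta$ be the distribution of a random difference of $C$. We regard it as
a function on the integers $0<|h|\le H$; it satisfies $\theta\le1/(|C|-1)$.
Since $|hU\cap h'U|=\sum_tU(ht)U(h't)$, Parseval's identity gives
$$
\M(U,C)\le\sum_t\Bigl(\sum_h\theta(h)f(ht)\Bigr)^2
=\frac1p\sum_{|\xi|<p/2}\Bigl|\sum_h\theta(h)\widehat f(\xi/h)\Bigr|^2.
$$
The term $\xi=0$ is at most $64|V|^2/p$. If $\xi\ne0$ and
$\widehat f(\xi/h)\ne0$, then $\xi\equiv h\zeta\pmod p$ with $|h\zeta|<p/2$.
Hence $\xi=h\zeta$ in $\Z$, which leaves at most $2D_p$ values of $h$. By the
Cauchy--Schwarz inequality, the nonzero $\xi$ contribute at most
$$
2D_p\sum_h\theta(h)^2\cdot\frac1p\sum_\xi|\widehat f(\xi/h)|^2
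\le\frac{2D_p}{|C|-1}\sum_xf(x)^2\ll\frac{D_p|V|}{|C|}.
$$
This proves the lemma.
\end{proof}

We also need two consequences of Weil's theorem. The first is essentially
\cite[Lemma 14]{SV}. The \emph{collision probability} of a random variable is
the probability that two independent copies of it coincide.

\begin{Lemma}\label{l:moments}
Let $r,Y$ be positive integers with $p^{1/r}\le Y<p/2$, and put
$$
W(u,v)=\frac1Y\sum_{y=1}^Y\chi(u+2y)\overline\chi(v+2y).
$$
\begin{enumerate}
\item[\rm(a)] If a random point $(u,v)\in\F_p^2$ has collision probability $q$,
then $\E|W(u,v)|\le3r(pq)^{1/(2r)}$.
\item[\rm(b)] If a random element $u\in\F_p$ has collision probability $q$,
then $\E|W(u,u+1)|\le3r(\sqrt p\,q)^{1/(2r)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a probability distribution $\nu$, H\"older's inequality gives
$$
\sum\nu|W|\le\Bigl(\sum\nu\Bigr)^{1-1/r}\Bigl(\sum\nu^2\Bigr)^{1/(2r)}
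\Bigl(\sum|W|^{2r}\Bigr)^{1/(2r)}.
$$
So it is enough to prove
\begin{equation}\label{f:moments}
\sum_{u,v}|W(u,v)|^{2r}\le(3r)^{2r}p,\qquad
\sum_u|W(u,u+1)|^{2r}\le(3r)^{2r}\sqrt p.
\end{equation}
For $\mathbf y\in\{1,\dots,Y\}^{2r}$ put
$f_{\mathbf y}(x)=\prod_{i\le r}(x+2y_i)\prod_{i>r}(x+2y_i)^{p-2}$. The two
sums in \eqref{f:moments} are the averages over $\mathbf y$ of
$$
\Bigl|\sum_u\chi(f_{\mathbf y}(u))\Bigr|^2\qquad\text{and}\qquad
\sum_u\chi\bigl(f_{\mathbf y}(u)f_{\mathbf y}(u+1)^{p-2}\bigr).
$$
Suppose that some value $y_i$ occurs exactly once in $\mathbf y$. The numbers
$2,3,\dots,2Y+1$ are distinct modulo $p$, so $-2y_i$ is a root of multiplicity
$1$ or $p-2$ of both polynomials. This multiplicity is coprime to $p-1$, and
Theorem \ref{t:Weil} bounds the two expressions by $4r^2p$ and $4r\sqrt p$.

Every other tuple takes at most $r$ distinct values. Such tuples form a
proportion at most $r^{2r}Y^{-r}\le r^{2r}/p$, and for them we use the trivial
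bounds $p^2$ and $p$. Since $r^{2r}+4r^2\le(3r)^{2r}$, this proves
\eqref{f:moments}.
\end{proof}

\section*{The proofs of the main results}

We first make a reduction common to both theorems, then prove Theorem
\ref{t:AP}, and finally Theorem \ref{t:main}.

Let $d\ge1$, let $P_1$ be a convex progression of dimension at most $d$, and
put $N=|P_1|$. Set
$$
\eps=\frac\delta{100},\quad R=p^\eps,\quad
r=\Bigl\lceil\frac{4d}\eps\Bigr\rceil,\quad
Y=\lceil p^{1/r}\rceil,\quad\rho=Y^{-2},\quad\eta=p^{-\eps^2/(40d)}.
$$
Our saving will be $e^{O(d)}\eta$. Since $r\le5d/\eps$, we have
\begin{equation}\label{f:eta}
Y^{-1}\le p^{-1/r}\le R^{-1/(2r)}\le\eta^4.
\end{equation}
We may assume that $p$ is large in terms of $\delta$ alone and that
$p^{1/r}\ge17$, since otherwise $\eta\gg_\delta1$ and the trivial bound
suffices. Then $Y<p/2$ and $(1+16Y^2)^d\le Y^{3d}\le p^{4d/r}\le R$. By
\eqref{f:cover},
\begin{equation}\label{f:R}
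P_4\text{ is covered by at most $R$ translates of }P_{\rho/2}.
\end{equation}
In particular $|P_4|\le RN$ and $|P_\rho|\ge N/R$. We also have $e^d\le R$,
$p^\delta=R^{100}$ and $\sqrt p\ge R^{50}$.

Call a set $Z$ \emph{separated} if $z-z'\notin P_\rho$ for all distinct
$z,z'\in Z$. An \emph{$(m,J)$-set} is a disjoint union
$$
B'=\bigsqcup_{z\in Z}(z+C_z),
$$
where $Z$ is separated, $|Z|=J$, $C_z\subset P_\rho$ and $|C_z|=m$. Given such
a set, put
$$
n=|B'|=mJ,\qquad U=Z+P_3,\qquad\kappa(C)=\frac{\M(U,C)}{(NJ)^2}.
$$
Note that
\begin{equation}\label{f:V}
|U+P_1|\le J|P_4|\le RNJ.
\end{equation}

\begin{Prop}\label{p:key}
Suppose that an $(m,J)$-set $B'$ satisfies one of the following conditions:
\begin{enumerate}
\item[\rm(i)] $p\,\kappa(C)/n\le R^{-3}$ for some $C\subset P_\rho$ with
$|C|\ge2$;
\item[\rm(ii)] there is an integer $k$ with $R\le k\le m$ such that
$\sqrt p\,\kappa(C)\le R^{-3}$ for every $C\subset P_\rho$ with $|C|=k$.
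\end{enumerate}
Then for all weights $|\beta_b|\le1$,
\begin{equation}\label{f:key}
\sum_{a\in P_1}\Bigl|\sum_{b\in B'}\beta_b\chi(a+b)\Bigr|
\ll_\delta e^{O(d)}\eta\,Nn.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Smoothing.} The function $|x|_P=\min\{t\ge0:x\in P_t\}$ is even and
subadditive. Put $w(x)=\max\{0,2-|x|_P\}$. Then $P_1(x)\le w(x)\le2P_2(x)$ and
$|w(x+s)-w(x)|\le|s|_P$. By \eqref{f:cover} we have $|P_2|\le5^dN$.

From now on $a$ is a random element of $\F_p$ with distribution proportional to
$w$, and $b,b'$ are uniform in $B'$; all three are independent. Put
$\chi_u(x)=\chi(x+u)$ and
$$
\langle f,g\rangle=\E_af(a)\overline{g(a)},\qquad
\|f\|^2=\langle f,f\rangle,\qquad
\Gamma(u,v)=\langle\chi_u,\chi_v\rangle.
$$
Let $F=\E_b\beta_b\chi_b$, so that $\|F\|\le1$. The left side of \eqref{f:key}
is at most $2\cdot5^dNn\|F\|$. It therefore suffices to show that
\begin{equation}\label{f:goal}
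\|F\|^4\ll_\delta e^{O(d)}\eta^4.
\end{equation}

Put $\Delta=8\cdot5^d/Y$. We have $\sum_x|w(x-s)-w(x)|\le2|P_2|\,|s|_P$ and
$\sum_xw(x)\ge N$. Hence
\begin{equation}\label{f:shift}
|\Gamma(u+s,v+s)-\Gamma(u,v)|\le\Delta\qquad\text{if }|s|_P\le4/Y.
\end{equation}
For a nonzero $h\in P_{2\rho}$ we may take $s=2yh$ with $1\le y\le Y$.
Averaging over $y$ and using $\chi(h)\overline\chi(h)=1$, we get
\begin{equation}\label{f:Burgess}
|\Gamma(u,v)|\le\Delta+\E_a\Bigl|W\Bigl(\frac{a+u}h,\frac{a+v}h\Bigr)\Bigr|.
\end{equation}

\emph{Collisions.} The sum $a+b$ takes its values in $U$. Fix $u\in U$. If
$z+C_z$ meets $u-P_2$, then $z\in u+P_3$. A translate of $P_{\rho/2}$ contains
at most one point of $Z$, so by \eqref{f:R} there are at most $R$ such $z$.
Thus $a+b=u$ has probability at most
$\frac2N\cdot\frac{mR}n=\frac{2R}{NJ}$. It follows that, if $h$ is an
independent random difference of a set $C$, then
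\begin{equation}\label{f:collision}
\frac{a+b}h\text{ has collision probability at most }4R^2\kappa(C).
\end{equation}

\emph{Case} (i). Let $h$ be a random difference of the given set $C$. By
\eqref{f:Burgess},
$$
\|F\|^2\le\E_{b,b'}|\Gamma(b,b')|
\le\Delta+\E\Bigl|W\Bigl(\frac{a+b}h,\frac{a+b'}h\Bigr)\Bigr|.
$$
The point at which $W$ is evaluated has collision probability at most
$4R^2\kappa(C)/n$. Indeed, \eqref{f:collision} applies to the first coordinate,
and once all other variables are fixed, equality of the second coordinates
determines $b'$. Lemma \ref{l:moments}(a) gives
$\|F\|^2\le\Delta+6rR^{-1/(2r)}$. Now \eqref{f:goal} follows from
\eqref{f:eta} and $r\ll_\delta d$.

\emph{Case} (ii). The function $F$ is the average of the functions
$F_{z,C}=\E_{c\in C}\beta_{z+c}\chi_{z+c}$ over all $z\in Z$ and all
$k$-element sets $C\subset C_z$. So we can fix $z$ and $C$ with
$\|F\|^2\le|\langle F,F_{z,C}\rangle|$. Put
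$G_b=\E_{c\in C}\overline{\beta_{z+c}}\,\chi_{b-c}$. By \eqref{f:shift} with
$s=-c$,
$$
\|F\|^2\le\E_b\bigl|\E_{c\in C}\overline{\beta_{z+c}}\,\Gamma(b,z+c)\bigr|
\le\Delta+\E_b|\langle G_b,\chi_z\rangle|\le\Delta+\E_b\|G_b\|.
$$
Hence $\|F\|^4\le2\Delta^2+2\E_b\|G_b\|^2$.

Let $h$ be a random difference of $C$. We expand the square, separate the terms
with $c=c'$, and use \eqref{f:shift} with $s=c$:
$$
\E_b\|G_b\|^2\le\E_b\E_{c,c'\in C}|\Gamma(b-c,b-c')|
\le\frac1k+\Delta+\E_{b,h}|\Gamma(b,b+h)|.
$$
Apply \eqref{f:Burgess} to $\Gamma(b,b+h)$ with this same $h$. By
\eqref{f:collision} and Lemma \ref{l:moments}(b),
$$
\E_{b,h}|\Gamma(b,b+h)|
\le\Delta+\E\Bigl|W\Bigl(\frac{a+b}h,\frac{a+b}h+1\Bigr)\Bigr|
\le\Delta+6rR^{-1/(2r)}.
$$
Since $k\ge R$, \eqref{f:goal} again follows from \eqref{f:eta}.
\end{proof}

\begin{Lemma}\label{l:split}
Let $A$ be covered by at most $e^d$ translates of $P_1$, let $N\le e^d|A|$, and
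let $B\subset\F_p$. Suppose that {\rm(i)} or {\rm(ii)} holds for every
$(m,J)$-set with
\begin{equation}\label{f:admissible}
n\ge|B|/R,\qquad NJ\le R^3|A+B|.
\end{equation}
Then $|S(A,B)|\ll_\delta e^{O(d)}\eta\,|A||B|$.
\end{Lemma}

\begin{proof}
Let $Z_0$ be a maximal separated subset of $B$. By \eqref{f:R}, some translate
of $P_{\rho/2}$ contains a set $A'\subset A$ with $|A'|\ge|A|/(e^dR)$. The sums
$a+z$ with $a\in A'$ and $z\in Z_0$ are distinct. Therefore
$$
N|Z_0|\le e^{2d}R\,|A'||Z_0|\le R^3|A+B|.
$$

By maximality, each $b\in B$ can be assigned to some $z\in Z_0$ with
$b\in z+P_\rho$. Split the elements assigned to $z$ into pieces whose sizes are
distinct powers of two, and let $B_i$ be the union of all pieces of size $2^i$.
This partitions $B$ into $O(\log p)$ sets. Each nonempty $B_i$ is a
$(2^i,J_i)$-set with $J_i\le|Z_0|$.

The sets with $|B_i|<|B|/R$ contribute
$O(|A||B|R^{-1}\log p)\ll_\delta\eta|A||B|$ in total. Every translate of any
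other $B_i$ satisfies \eqref{f:admissible}. Apply Proposition \ref{p:key} to
$a_0+B_i$ for each translate $a_0+P_1$ in the covering of $A$. Adding these
bounds gives $O_\delta(e^{O(d)}\eta N|B|)$, and $N\le e^d|A|$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t:AP}]
Let $A$ be an arithmetic progression. After dilating both sets we may assume
that its difference is $1$. Take $d=1$ and $P_1=\{-H,\dots,H\}$, where
$H=\lfloor|A|/2\rfloor$ and $Q=[-H,H]$. Then one translate of $P_1$ covers $A$,
and $|A|\le N\le2|A|$.

Consider an $(m,J)$-set satisfying \eqref{f:admissible}. By the hypotheses,
$N,n\ge R^{99}$ and $Nn\ge R^{99}\sqrt p$. For every $C\subset P_\rho$ with
$|C|\ge2$, Lemma \ref{l:interval} and \eqref{f:V} give
\begin{equation}\label{f:kappa1}
\kappa(C)\le R^3\Bigl(\frac1{NJ|C|}+\frac1p\Bigr).
\end{equation}
If $m\ge R$, then (ii) holds with $k=m$, because
$$
\sqrt p\,\kappa(C)\le R^3\Bigl(\frac{\sqrt p}{Nn}+\frac1{\sqrt p}\Bigr)\le R^{-3}.
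$$
If $m<R$, then $J>n/R$, and (i) holds with $C=P_\rho$, because
$$
\frac{p\,\kappa(C)}n\le R^3\Bigl(\frac{R^2p}{N^2n^2}+\frac1n\Bigr)\le R^{-3}.
$$
Lemma \ref{l:split} now gives the first assertion.

Next let $|A+A|\le K|A|$ with $K<4$. If $|A|\le p^{3/4}$, we use Theorem
\ref{t:Bilu} to partition $A$ into $O_K(1)$ subsets of progressions of length
$|A|$. We extend the weights by zero and apply the first assertion to each
progression. If $|A|>p^{3/4}$, then \eqref{f:range} holds, and we apply Theorem
\ref{t:main} with $K=4$. Its proof, given next, does not use the present
theorem.
\end{proof}

\begin{proof}[The proof of the main theorem]
Take $P_1$ from Theorem \ref{t:Freiman}, so that $|A|/R\le N\le e^d|A|$.
Consider an $(m,J)$-set satisfying \eqref{f:admissible}. With
$\mu=\min\{|A+B|,\sqrt p\}$, the hypotheses give
\begin{equation}\label{f:sizes}
N,n\ge R^{99},\qquad N^4n^3\ge R^{93}p^{3/2}\mu.
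\end{equation}

Put $N_0=\min\{N,\lfloor\sqrt p\rfloor\}$, and apply Lemma \ref{l:general} with
any subset $P\subset P_1$ of size $N_0$. By \eqref{f:V}, for $2\le|C|\le N_0$,
$$
\kappa(C)\ll\frac{R^2\log p}{|C|}
\Bigl(\frac1{N_0^{1/3}(NJ)^{2/3}}+\frac{N_0}p\Bigr).
$$
If $N_0<N$, then $N_0\ge\sqrt p/2$, and the first term in brackets is at most
$1/N_0\le4N_0/p$. So in all cases
\begin{equation}\label{f:kappa2}
\kappa(C)\le\frac{R^3}{|C|}\Bigl(\frac1{NJ^{2/3}}+\frac{N_0}p\Bigr)
\qquad(2\le|C|\le N_0).
\end{equation}

Suppose first that $NJ>R^3\sqrt p$. Then \eqref{f:admissible} forces
$\mu=\sqrt p$, and \eqref{f:sizes} gives
$$
N^2J^{2/3}n=(N^4n^3)^{1/3}(NJ)^{2/3}\ge R^{31}p.
$$
Choose $C\subset P_\rho$ with $|C|=\lceil N_0/R\rceil$; this number lies
between $2$ and $N_0$. Either $N_0=N$ or $N_0N\ge p/2$, so \eqref{f:kappa2}
yields
$$
\frac{p\,\kappa(C)}n\le R^4\Bigl(\frac p{N^2J^{2/3}n}+\frac3n\Bigr)\le R^{-3}.
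$$
Thus (i) holds.

Now suppose that $NJ\le R^3\sqrt p$. Together with \eqref{f:admissible}, this
means that $NJ\le R^3\mu$. By \eqref{f:sizes},
$$
mNJ^{2/3}=\Bigl(\frac{N^4n^3}{NJ}\Bigr)^{1/3}\ge R^{30}\sqrt p.
$$
Dividing by $NJ^{2/3}\le R^3\sqrt p$, we find that $m\ge R^{27}$. Put
$k=\min\{m,N_0\}$. Since $m\le N\le R^3\sqrt p$, we have
$k\ge m/(2R^3)\ge R$. For every $C\subset P_\rho$ of size $k$,
\eqref{f:kappa2} gives
$$
\sqrt p\,\kappa(C)\le2R^6\Bigl(\frac{\sqrt p}{mNJ^{2/3}}+\frac1m\Bigr)
\le4R^{-21}\le R^{-3}.
$$
Thus (ii) holds.

Lemma \ref{l:split} therefore applies. Since
$\eta=p^{-\delta^2/(400000\,d)}$, the theorem follows.
\end{proof}

\begin{note}\label{r:gap}
The range $|A||B|\ge p^{1/2+\delta}$ for arbitrary $B$ and $K\ge4$ is not
proved here. The gap comes from the factor $J^{1/3}$ that \eqref{f:kappa2}
loses against \eqref{f:kappa1}. If Lemma \ref{l:interval} held for convex
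progressions of any fixed dimension, with $p^{o(1)}$ in place of $D_p$, then
the proof of Theorem \ref{t:AP} would give that range for every fixed $K$.
\end{note}

\end{document}
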